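\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Zp}{\mathcal Z_p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Ellipticity and form of homogenized $p$-energies]{Sharp ellipticity and form of the homogenized limit of anisotropic fractional energies}
\author{Claude}
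\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint limit of localization and homogenization of fractional energies with $p$-growth is a combination of an averaged density and of the homogenized density $\A^*$ of a weighted $p$-Laplacian. We determine which properties of the original densities survive in $\A^*$. We prove that homogenization preserves the ellipticity of the $p$-Laplacian, for all measurable coefficients between two positive constants, if and only if $2\le p\le4$ in dimension $n\ge3$, and if and only if $\frac43\le p\le4$ in the plane. Outside these ranges we find the optimal exponents of convexity and smoothness; the counterexamples are periodic mixtures of two isotropic materials. We also give an explicit description of the closure of the set of homogenized densities in the plane. Its proof shows that, for $1<p\le2$, every two-dimensional quotient of a subspace of $L^p$ embeds isometrically in $L^p$.
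\end{abstract}

\maketitle

\section{Introduction}

The formula of Bourgain, Brezis and Mironescu \cite{BBM} recovers the $p$-Dirichlet integral from the Gagliardo seminorms in the limit $s\uparrow1$. A weight that depends on the direction of the increment makes the limit anisotropic, and a weight that oscillates on a small scale $\ve$ brings in homogenization. This paper is about the local energies produced by the two effects together. We ask whether they are of the same kind as the energies obtained without oscillations.

Let $n\ge2$, $1<p<\infty$, and
\begin{equation}\label{intro.E}
\E_{\ve,s}(u)=(1-s)\iint_{\R^n\times\R^n}m\Big(\frac x\ve,h\Big)\frac{|u(x)-u(x-h)|^p}{|h|^{n+sp}}\,dx\,dh .
\end{equation}
The kernel $m(y,h)$ is periodic in $y$, lies between two positive constants, and tends to a \emph{profile} $a(y,\omega)$ when $h\to0$ in the direction $\omega$. For fixed $\ve$, the limit as $s\uparrow1$ has density $\A(\frac x\ve,\xi)$, where
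\begin{equation}\label{intro.A}
\A(y,\xi)=\frac1p\int_{\Sn}a(y,\omega)|\xi\cdot\omega|^p\,d\Hn(\omega).
\end{equation}
Fern\'andez Bonder and Salort \cite{FBS} have shown that, when $s\uparrow1$ and $\ve\downarrow0$ with $\ve^{p(1-s)}\to\theta$, the $\Gamma$-limit has density
$$
\A_\theta=\theta\A^*+(1-\theta)\bar\A .
$$
Here $\bar\A$ is the mean of $\A$ in $y$, and $\A^*$ is given by the cell problem of periodic homogenization. For $p=2$ and isotropic kernels this is due to Braides, Mannella and Schiavoni Piazza \cite{BMS}, after a first result in \cite{BBD}.

If $p=2$, all these densities are positive quadratic forms. If $p\ne2$, the density $\bar\A$ is again of the form \eqref{intro.A}, but the information on $\A^*$ in \cite{FBS} is that it has $p$-growth, is strictly convex and is of class $C^1$. This leaves two basic questions. Is the limit equation of $p$-Laplace type, so that the usual regularity theory applies to it? Does $\A^*$ have a profile, so that it comes from an effective fractional kernel? The first question concerns the homogenization of $\operatorname{div}(b(\frac x\ve)|\nabla u|^{p-2}\nabla u)$ itself, and to our knowledge it was open in that classical case too. We answer both for every $n$ and $p$.

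\medskip
\noindent\textbf{The ellipticity of the limit.} For a differentiable function $f$ on $\R^n$ and $\gamma>1$, put
\begin{equation}\label{exceso}
f[\xi;\eta]=f(\xi+\eta)-f(\xi)-\nabla f(\xi)\cdot\eta,\qquad V_\gamma(\xi,\eta)=(|\xi|+|\eta|)^{p-\gamma}|\eta|^\gamma ,
\end{equation}
with $V_\gamma(0,0)=0$. We say that $f$ is \emph{of $p$-Laplace type} if the excess $f[\xi;\eta]$ is comparable to $V_2(\xi,\eta)$. This is the integrated form of $c|\xi|^{p-2}I\le D^2f(\xi)\le C|\xi|^{p-2}I$, and the densities \eqref{intro.A} have this property. Our main result (Theorems \ref{teo.elip} and \ref{teo.contra}) is that
\begin{equation}\label{intro.main}
c\,V_\beta(\xi,\eta)\le\A^*[\xi;\eta]\le C\,V_\alpha(\xi,\eta)
\end{equation}
with the exponents below, and that none of them can be improved.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
&\ 1<p<\frac43\ &\ \frac43\le p<2\ &\ 2\le p\le4\ &\ p>4\ \\ \hline
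\beta&2&2&2&\frac p2\\
\alpha,\ n=2&\frac p{2-p}&2&2&2\\
\alpha,\ n\ge3&p&p&2&2
\end{array}
$$
In particular,
$$
\text{\emph{homogenization preserves the $p$-Laplace type exactly when }}\ \begin{cases}\frac43\le p\le4,&n=2,\\ 2\le p\le4,&n\ge3.\end{cases}
$$
The estimate \eqref{intro.main} holds for every integrand of $p$-Laplace type, with no regularity in $y$, and it extends to non periodic and random media (Corollary \ref{cor.noper}). The counterexamples are of the simplest kind, namely $\frac1pb(y)|\xi|^p$ with $b$ periodic and taking two positive values. For instance, when $p>4$ there is such a material whose effective energy has zero second derivative at $e_1$ in the direction $e_2$. For the joint limit, we obtain the exact list of the triples $(n,p,\theta)$ for which the limit equation is always of $p$-Laplace type, and $C^{1,\gamma}$ regularity of the limit minimizers in those cases (Corollary \ref{cor.theta}).

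\medskip
\noindent\textbf{The form of the limit.} In the plane we find all homogenized densities, up to closure (Theorem \ref{teo.plano}). If $p\le2$, then
\begin{equation}\label{intro.mu}
\A^*(\xi)=\int_{\mathbb S^1}|\xi\cdot\omega|^p\,d\mu(\omega)
\end{equation}
for a nonnegative measure $\mu$, so there is an effective profile. If $p\ge2$, the convex conjugate of $\A^*$ has this form, with exponent $p'$. Conversely, every positive density with the stated form is a limit of homogenized densities of isotropic materials. Apart from $p=2$, an effective profile always exists only when $n=2$ and $p<2$ (Theorem \ref{teo.perfil}).

\medskip
\noindent\textbf{Related results.} The classical theory of homogenization of monotone operators \cite{FM,CDD} allows for a loss in the structure conditions. For convex energies, the inequalities of Jensen and H\"older give \eqref{intro.main} with $\beta=\max\{2,p\}$ and $\alpha=\min\{2,p\}$. The possible loss is an obstacle in the quantitative theory. Clozeau and Gloria \cite{CG} single out the strong monotonicity of the homogenized operator for $p>2$, and obtain it under additional assumptions: a condition on the critical set of the corrector in the periodic case, or statistical isotropy in the random case. Koch and Sch\"affner \cite{KS} develop a regularity theory for operators that lack strong monotonicity, in order to apply it to homogenized equations. We know of no earlier unconditional result with $\beta=2$ for some $p>2$, and of no earlier counterexample. Remark \ref{rem.mono} shows that the threshold $p=4$ is also valid for the nondegenerate monotone operators of \cite{CG}.

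Concerning the form of the limit, isotropic materials generate all positive quadratic forms when $p=2$ \cite{MaS}. They generate all norms in the case of perimeters \cite{AI} and in the case of metrics \cite{BBF}. Theorem \ref{teo.plano} gives the planar answer for $1<p<\infty$. Every two-dimensional normed space embeds isometrically in $L^1$ \cite{Herz,Lind}. Corollary \ref{cor.banach} extends this fact to $1<p\le2$, and we have not found it in the literature.

\medskip
\noindent\textbf{The approach.} Let $E$ be the minimizing field of the cell problem at $\xi$, and let $p>2$. Ellipticity at $\xi$ is a lower bound for $\int|E|^{p-2}|G|^2$ among periodic gradients $G$ with a given mean, and the difficulty is that the weight may be very small. As in the translation method \cite{Tartar}, we use a null Lagrangian. The mean of $E\wedge G$ depends only on the means of $E$ and $G$, and
$$
\Big|\int E\wedge G\Big|^2\le\int|E|^{p-2}|G|^2\int|E|^{4-p}.
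$$
The last integral is under control when $p\le4$. For $p>4$ we make the current follow a zigzag, which lowers $|E|$ by a factor $\sqrt2$ on the support of $G$, and we repeat this inside each branch. This is a staircase laminate in the sense of Faraco \cite{Faraco}, with a third row for the test field $G$. It is turned into an exact solution by the convex integration theorems of M\"uller and \v Sver\'ak \cite{MS}, as was done for linear isotropic equations in \cite{AFS}.

The representation \eqref{intro.mu} comes from a maximum principle. Replacing the corrector by its linearization in $\xi$ gives a density of the form \eqref{intro.mu} that touches $\A^*$ from above to second order. For $1<p<2$ the measure $\mu$ is recovered from the density by an operator of order $1+p\in(2,3)$, and such an operator has a sign at a contact point of this kind.

\medskip
\noindent\textbf{Organization.} Notation, the cell problem and the results we quote are collected in Section \ref{sec.tools}. The form of the limit is studied in Section \ref{sec.forma} and its ellipticity in Section \ref{sec.elip}; these two sections can be read in either order. We close with some comments in Section \ref{sec.com}.

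\section{Setting and tools}\label{sec.tools}

\subsection{Profiles and densities}
We fix $n\ge2$, $1<p<\infty$, $p'=\frac p{p-1}$ and $Q=(0,1)^n$. Periodic means $Q$-periodic, a bar denotes the mean over $Q$, and $f^c$ is the convex conjugate of $f$.

A \emph{profile} is a Borel function $a\colon\R^n\times\Sn\to[m_-,m_+]$, periodic in the first variable, where $0<m_-\le m_+<\infty$ may depend on $a$. Its density $\A$ is given by \eqref{intro.A}. The result of \cite[Theorem 4.1]{FBS} is the following. Let $m$ be Borel, periodic in $y$, with values in $[m_-,m_+]$, and assume $|m(y,r\omega)-a(y,\omega)|\le C_0r$ for $0<r<1$. If $s\uparrow1$, $\ve\downarrow0$ and $\ve^{p(1-s)}\to\theta$, then $\E_{\ve,s}$ $\Gamma$-converges in $L^p(\R^n)$ to $\int\A_\theta(\nabla u)\,dx$. Every profile occurs here, with $m(y,h)=a(y,h/|h|)$. We need this theorem only to interpret our results.

A \emph{coefficient} is a periodic Borel function $b\colon\R^n\to\R$ between two positive constants. The isotropic density
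$$
f_b(y,\xi)=f_{b,p}(y,\xi)=\tfrac1p\,b(y)|\xi|^p
$$
corresponds to the profile $b(y)/K_{n,p}$, where $K_{n,p}=\int_{\Sn}|\omega_1|^pd\Hn$.

For $\Lambda\ge1$, let $\mathcal S(\Lambda)$ be the set of $C^1$ functions $f\colon\R^n\to[0,\infty)$ with $f(0)=0$ and
\begin{equation}\label{S}\tag{$S$}
\Lambda^{-1}V_2(\xi,\eta)\le f[\xi;\eta]\le\Lambda V_2(\xi,\eta)\qquad\text{for all }\xi,\eta\in\R^n .
\end{equation}
These are the functions of $p$-Laplace type. An integrand $f(y,\xi)$ is \emph{admissible} with constant $\Lambda$ if it is measurable and periodic in $y$ and $f(y,\cdot)\in\mathcal S(\Lambda)$ for a.e.\ $y$.

It is classical that $|\xi|^p$ is of $p$-Laplace type. The excess of $\xi\mapsto|\xi\cdot\omega|^p$ is nonnegative, so the excess of $\A(y,\cdot)$ lies between those of $\frac1pm_-K_{n,p}|\xi|^p$ and $\frac1pm_+K_{n,p}|\xi|^p$. Hence $\A$ is admissible and $\bar\A\in\mathcal S(\Lambda)$, with $\Lambda=\Lambda(n,p,m_\pm)$.

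\subsection{The cell problem}
We write
$$
\G(\xi)=\{\xi+\nabla v\colon v\in W^{1,p}_{\rm per}(Q)\},\qquad f^*(\xi)=\inf_{E\in\G(\xi)}\int_Qf(y,E)\,dy .
$$

\begin{lema}[The excess of the homogenized density]\label{lema.celda}
Let $f$ be admissible with constant $\Lambda$, and let $\xi\in\R^n$. The infimum is attained at a unique $E\in\G(\xi)$, which is characterized by the fact that $\sigma=\nabla_\xi f(y,E)$ is divergence free. With $C=C(n,p,\Lambda)$,
\begin{equation}\label{cotas}
\int_Q|E|^p\le C|\xi|^p,\qquad|\sigma|\le C|E|^{p-1},\qquad|\bar\sigma|\le C|\xi|^{p-1},\qquad\bar\sigma\cdot\xi\ge\Lambda^{-1}|\xi|^p .
\end{equation}
The function $f^*$ is convex and $C^1$, $\nabla f^*(\xi)=\bar\sigma$, and
\begin{equation}\label{J}
\Lambda^{-1}J(\xi,\eta)\le f^*[\xi;\eta]\le\Lambda J(\xi,\eta),\qquad\text{where}\quad J(\xi,\eta)=\inf_{G\in\G(\eta)}\int_QV_2(E,G)\,dy .
\end{equation}
Moreover,
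\begin{equation}\label{facil}
J(\xi,\eta)\le C\,V_2(\xi,\eta)\quad\text{if }p\ge2,\qquad J(\xi,\eta)\le|\eta|^p\quad\text{if }p\le2 .
\end{equation}
\end{lema}

\begin{proof}
By \eqref{S}, $f(y,\cdot)$ is strictly convex and $\Lambda^{-1}|\zeta|^p\le f(y,\zeta)\le\Lambda|\zeta|^p$; hence $|\nabla_\xi f(y,\zeta)|\le C|\zeta|^{p-1}$. Existence, uniqueness and the Euler--Lagrange equation follow. Comparison with the constant field gives the first three bounds in \eqref{cotas}. Since $\sigma$ is divergence free,
\begin{equation}\label{divrot}
\int_Q\sigma\cdot G=\bar\sigma\cdot\eta\qquad\text{for every }G\in\G(\eta).
\end{equation}
With $G=E$, convexity and Jensen's inequality give $\bar\sigma\cdot\xi\ge\int_Qf(y,E)\ge\Lambda^{-1}|\xi|^p$.

The elements of $\G(\xi+\eta)$ are the fields $E+G$ with $G\in\G(\eta)$. By \eqref{divrot},
$$
f^*(\xi+\eta)-f^*(\xi)-\bar\sigma\cdot\eta=\inf_{G\in\G(\eta)}\int_Qf(y,\cdot)[E;G]\,dy ,
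$$
and the right-hand side lies between $\Lambda^{-1}J$ and $\Lambda J$. The choice $G=\eta$ and H\"older's inequality give \eqref{facil}. Thus the left-hand side is nonnegative and $o(|\eta|)$. So $f^*$ is convex and differentiable, hence $C^1$, with gradient $\bar\sigma$.
\end{proof}

\begin{rem}\label{rem.cil}
Let $b$ depend only on $(y_1,y_2)$ and let $\xi\in\R^2\times\{0\}$. The minimizing field of the planar problem for $f_b$ still has a divergence free flux in $\R^n$, so it is the minimizing field in $\R^n$. In particular the restriction of $f_b^*$ to $\R^2\times\{0\}$ is the planar homogenized density.
\end{rem}

\subsection{Duality in the plane}
For $n=2$ let $\xi^\perp=(-\xi_2,\xi_1)$. A field $\sigma$ is divergence free if and only if $\sigma^\perp$ is a gradient. The next identity is the nonlinear form of Keller's duality; see \cite{LK}.

\begin{lema}\label{lema.keller}
Let $n=2$, let $b$ be a coefficient and $b'=b^{1-p'}$. Then $(f_{b,p}^*)^c(\zeta)=f_{b',p'}^*(\zeta^\perp)$ for every $\zeta\in\R^2$.
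\end{lema}

\begin{proof}
The function $f_{b,p}^*$ is $C^1$ and superlinear, so $\zeta=\nabla f_{b,p}^*(\xi)$ for some $\xi$. Let $E$ and $\sigma=b|E|^{p-2}E$ be as in Lemma \ref{lema.celda}. Then $\sigma^\perp$ is a periodic gradient in $L^{p'}$ with mean $\zeta^\perp$, and its flux $b'|\sigma|^{p'-2}\sigma^\perp=E^\perp$ is divergence free. Hence it is minimizing for $f_{b',p'}$. Since $\int_Q\sigma\cdot E=\zeta\cdot\xi=pf_{b,p}^*(\xi)$,
$$
f_{b',p'}^*(\zeta^\perp)=\frac1{p'}\int_Q\sigma\cdot E=\zeta\cdot\xi-f_{b,p}^*(\xi)=(f_{b,p}^*)^c(\zeta).\qedhere
$$
\end{proof}

\subsection{Laminates and convex integration}
A \emph{splitting} of a matrix $Z\in\R^{d\times2}$ is an identity $Z=tZ_1+(1-t)Z_2$ with $t\in[0,1]$ and $\operatorname{rank}(Z_1-Z_2)\le1$. A \emph{laminate} with barycenter $Z$ is a probability measure obtained from $\delta_Z$ by finitely many successive splittings of atoms.

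Let $O\subset\R^2$ be bounded and open, and let $\Lip_0(O)$ be the set of Lipschitz maps on $\R^2$ that vanish outside $O$. A Lipschitz map is \emph{piecewise affine} in $O$ if it is affine on each member of a countable family of disjoint open sets covering almost all of $O$. We use two results from \cite[Lemma 3.2 and Theorem 3.2]{MS}.

\begin{thm}[M\"uller and \v Sver\'ak]\label{teo.MS}
\leavevmode
\begin{enumerate}
\item Given a laminate with barycenter $Z$ and $\epsilon>0$, there is a piecewise affine $\varphi\in\Lip_0(O)$ such that $Z+\nabla\varphi$ is, a.e.\ in $O$, at distance less than $\epsilon$ from an atom of the laminate.
\item Let $K$ be a compact set of matrices, and let $U_1,U_2,\dots$ be bounded open sets with $\sup_{U_i}\dist(\cdot,K)\to0$. Assume that each point of $U_i$ is the barycenter of a laminate supported in $U_{i+1}$. If $\Phi$ is Lipschitz and $C^1$ in $O$, with $\nabla\Phi\in U_1$ in $O$, then there is $\varphi\in\Lip_0(O)$ with $\nabla\Phi+\nabla\varphi\in K$ a.e.\ in $O$.
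\end{enumerate}
\end{thm}

\section{The form of the limit}\label{sec.forma}

Let $\Zp(\R^d)$ be the convex cone of the functions
$$
f(\xi)=\int_{\mathbb S^{d-1}}|\xi\cdot\omega|^p\,d\mu(\omega),\qquad\mu\text{ a finite nonnegative measure}.
$$
Equivalently, $f(\xi)=\|\xi\cdot g\|_{L^p}^p$ for some $\R^d$-valued $g$ in an $L^p$ space. These cones are stable under composition with linear maps. They are closed under pointwise limits, because the mass of $\mu$ is at most a constant times $\sum_if(e_i)$.

By a \emph{positive density} we mean the $p$-th power of a norm. If positive densities $f_j$ converge pointwise to a positive density $f$, then $f_j/f\to1$ uniformly, and therefore $f_j^c\to f^c$.

\begin{thm}\label{teo.plano}
Let $n=2$ and let $f$ be a positive density. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is a pointwise limit of homogenized densities $\A^*$ of profiles;
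\item[(b)] $f$ is a pointwise limit of homogenized densities $f_b^*$ of isotropic materials;
\item[(c)] $f\in\Zp(\R^2)$, in the case $p\le2$; $f^c\in\mathcal Z_{p'}(\R^2)$, in the case $p\ge2$.
\end{enumerate}
In particular every $\A^*$ satisfies {\rm(c)}.
\end{thm}

\begin{thm}\label{teo.perfil}
The density $\A^*$ belongs to $\Zp(\R^n)$ for every profile if and only if $p=2$, or $n=2$ and $p<2$.
\end{thm}

When $\A^*\in\Zp$ we also have $\A_\theta\in\Zp$. The joint limit is then the localization of a translation invariant fractional energy, whose angular weight is a measure.

\subsection{Recovering the profile from the density}
Inversion formulas for the $p$-cosine transform are classical; see \cite{Kol}. We include a proof of the version we need, since its sign is essential.

\begin{lema}\label{lema.inv}
Let $1<p<2$, and let $f\colon\R^2\to\R$ be even, $p$-homogeneous and smooth away from $0$. There is a unique even signed measure on $\mathbb S^1$ that represents $f$ as in \eqref{intro.mu}, and it has a smooth density $\varrho_f$. If $\phi(t)=f(1,t)$, then
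\begin{equation}\label{inv}
\varrho_f(e_2)=\kappa_p\int_0^\infty\frac{2\phi(0)+t^2\phi''(0)-\phi(t)-\phi(-t)}{t^{2+p}}\,dt ,
\end{equation}
where $\kappa_p>0$ depends only on $p$.
\end{lema}

\begin{proof}
On the circle, the map $\mu\mapsto f$ multiplies the Fourier coefficient of order $2k$ by $\lambda_k=\int_0^{2\pi}|\cos\vartheta|^p\cos(2k\vartheta)\,d\vartheta$. Integration by parts gives $\lambda_{k+1}=\frac{p/2-k}{p/2+k+1}\lambda_k$ for $k\ge0$. Hence $\lambda_k\ne0$ and $|\lambda_k|$ is comparable to $(1+|k|)^{-1-p}$. This proves the first assertion.

Parametrize the upper half circle by $\omega(x)=(-x,1)/\sqrt{1+x^2}$. Then
$$
\phi(t)=\int_\R|t-x|^pq(x)\,dx,\qquad q(x)=2\varrho_f(\omega(x))(1+x^2)^{-1-p/2}.
$$
The function $|x|^pq$ and all the derivatives of $q$ are integrable. So $B(\lambda)=\int q(x)\cos(\lambda x)\,dx$ decays rapidly, and $\int_\R B=2\pi q(0)=4\pi\varrho_f(e_2)$. Since $|t|^p=c_1\int_\R(1-\cos\lambda t)|\lambda|^{-1-p}d\lambda$ with $c_1>0$,
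$$
\phi(t)+\phi(-t)-2\phi(0)=c_1\int_\R(2-2\cos\lambda t)\,\frac{B(\lambda)}{|\lambda|^{1+p}}\,d\lambda,\qquad\phi''(0)=c_1\int_\R\lambda^2\,\frac{B(\lambda)}{|\lambda|^{1+p}}\,d\lambda .
$$
The numerator in \eqref{inv} is therefore $c_1\int_\R(\lambda^2t^2-2+2\cos\lambda t)B(\lambda)|\lambda|^{-1-p}d\lambda$. The factor in parentheses is nonnegative, and by scaling
$$
\int_0^\infty\frac{\lambda^2t^2-2+2\cos\lambda t}{t^{2+p}}\,dt=c_2|\lambda|^{1+p},\qquad0<c_2<\infty .
$$
By Fubini's theorem the integral in \eqref{inv} equals $4\pi c_1c_2\,\varrho_f(e_2)$.
\end{proof}

\subsection{Minimizing over hidden variables}

\begin{prop}\label{prop.toque}
Let $1<p\le2$ and $N\in\Zp(\R^2\times\R^d)$. Then $f(\xi)=\inf_{w\in\R^d}N(\xi,w)$ belongs to $\Zp(\R^2)$.
\end{prop}

\begin{proof}
For $p=2$ the function $f$ is a nonnegative quadratic form. Let $p<2$.

\emph{Step 1: regularization.} If we add $\delta|(\xi,w)|^p$ to $N$, the infimum decreases to $f$ as $\delta\downarrow0$. Having done so, we average $N$ over the rotations of $\R^{2+d}$ against a smooth approximate identity. This changes $N$, and hence $f$, by a factor uniformly close to $1$. Since $\Zp(\R^2)$ is closed, we may assume that $N$ is smooth away from the origin, with positive definite Hessian. The minimizer $w(\xi)$ is then unique, and it is smooth for $\xi\ne0$ by the implicit function theorem. So $f$ is smooth away from $0$, and we must show that $\varrho_f\ge0$. After a rotation in $\xi$, it is enough to do so at $e_2$.

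\emph{Step 2: touching from above.} Let
$$
L\xi=\xi_1\,w(e_1)+\xi_2\,\partial_2w(e_1),\qquad g(\xi)=N(\xi,L\xi).
$$
Since $L$ is linear, $g$ belongs to $\Zp(\R^2)$ and is smooth away from $0$. By the uniqueness in Lemma \ref{lema.inv}, $\varrho_g\ge0$. The function $\psi(t)=g(1,t)-f(1,t)$ is nonnegative by the definition of $f$. Moreover $L(1,t)-w(1,t)=O(t^2)$ and $\nabla_wN$ vanishes at the minimizer, so $\psi(t)=O(t^4)$. Thus $\psi(0)=\psi''(0)=0$, and \eqref{inv} gives
$$
\varrho_f(e_2)=\varrho_g(e_2)+\kappa_p\int_0^\infty\frac{\psi(t)+\psi(-t)}{t^{2+p}}\,dt\ge0 .\qedhere
$$
\end{proof}

\begin{cor}\label{cor.banach}
Let $H$ be a linear subspace of a real $L^p$ space, let $g_1,g_2\in L^p$, and let
$$
f(\xi)=\inf_{h\in H}\|\xi_1g_1+\xi_2g_2+h\|_p^p .
$$
If $1<p\le2$, then $f\in\Zp(\R^2)$; that is, every two-dimensional quotient of a subspace of $L^p$ is isometric to a subspace of an $L^p$ space. If $p\ge2$ and $f$ is a positive density, then $f^c\in\mathcal Z_{p'}(\R^2)$.
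\end{cor}

\begin{proof}
Let $p\le2$. If $H$ has finite dimension, this is Proposition \ref{prop.toque}. In general, choose increasing finite-dimensional subspaces of $H$ whose infima converge to $f(\xi)$ for every rational $\xi$. The $p$-th roots of these infima are uniformly Lipschitz, so they converge everywhere, and $f\in\Zp(\R^2)$.

Let $p\ge2$. The function $f^c$ is a multiple of $\|\cdot\|_*^{p'}$, where $\|\cdot\|_*$ is the norm dual to $f^{1/p}$. By the Hahn--Banach theorem,
$$
\|\zeta\|_*=\min\Big\{\|\phi\|_{p'}\colon\phi\in H^\perp,\ \int\phi\,g_i=\zeta_i\text{ for }i=1,2\Big\}.
$$
Let $\phi_1,\phi_2$ satisfy the constraints for $\zeta=e_1,e_2$, and let $H'$ be the space of the $\phi$ that satisfy them for $\zeta=0$. Then $\|\zeta\|_*=\inf_{h\in H'}\|\zeta_1\phi_1+\zeta_2\phi_2+h\|_{p'}$, and the first case applies with exponent $p'$.
\end{proof}

\subsection{Proofs of Theorems \ref{teo.plano} and \ref{teo.perfil}}

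\begin{proof}[Proof of Theorem \ref{teo.plano}]
Clearly (b) implies (a). To see that (a) implies (c), note that $\A^*$ is of the form considered in Corollary \ref{cor.banach}. Indeed, take the measure $\frac1pa(y,\omega)\,dy\,d\mathcal H^1(\omega)$ on $Q\times\mathbb S^1$, $g_i=\omega_i$, and $H=\{\nabla v(y)\cdot\omega\colon v\in W^{1,p}_{\rm per}(Q)\}$. So $\A^*$ satisfies (c), and (c) passes to the limit.

Assume (c) with $p\le2$. By approximation we may take $f(\xi)=\sum_{i=1}^Nc_i|\xi\cdot z_i|^p$, where $c_i>0$ and the $z_i$ are pairwise non parallel unit vectors, each orthogonal to some $k_i\in\mathbb Z^2\setminus\{0\}$. For small $r>0$ let
$$
S_i=\{y\colon\dist(k_i\cdot y,\mathbb Z)<r\},\qquad b_r=r+\frac p{2r}\sum_ic_i\chi_{S_i}.
$$
We have $|S_i\cap Q|=2r$, and $|S_i\cap S_j\cap Q|=4r^2$ for $i\ne j$. The field $\chi_{S_i}z_i$ is divergence free, so the mean of $G\cdot z_i$ over $S_i\cap Q$ is $\xi\cdot z_i$ for every $G\in\G(\xi)$. Jensen's inequality gives $f_{b_r}^*\ge f$. On the other hand,
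$$
G=\xi-\sum_i\frac{\chi_{S_i}-2r}{1-2r}\,\frac{\xi\cdot k_i}{|k_i|^2}\,k_i
$$
belongs to $\G(\xi)$ and is bounded uniformly in $r$. It equals $(\xi\cdot z_i)z_i+O(r)$ on $S_i\setminus\bigcup_{j\ne i}S_j$. Hence $f_{b_r}^*(\xi)\le f(\xi)+O(r)$, which proves (b).

If $p\ge2$, the case just proved gives coefficients $b_j'$ with $f_{b_j',p'}^*(\zeta^\perp)\to f^c(\zeta)$. By Lemma \ref{lema.keller}, the coefficients $b_j=(b_j')^{1-p}$ satisfy $(f_{b_j,p}^*)^c\to f^c$, and so $f_{b_j,p}^*\to f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.perfil}]
For $p=2$ the density $\A^*$ is a quadratic form, and for $n=2$, $p<2$ we apply Theorem \ref{teo.plano}. In the remaining cases it is enough to find a limit of densities $\A^*$ whose restriction to some subspace is not in $\Zp$.

\emph{The case $p>2$.} By Remark \ref{rem.cil} we may take $n=2$. Let $2<q<p$ and $f(\xi)=(|\xi_1|^q+|\xi_2|^q)^{p/q}$. We have $p'<q'<2$, and $f^c(\zeta)$ is a multiple of $\mathbb E|\zeta_1X_1+\zeta_2X_2|^{p'}$, where $X_1,X_2$ are independent standard symmetric $q'$-stable random variables. By Theorem \ref{teo.plano}, $f$ is a limit of densities $f_b^*$. If $f$ were represented by a measure $\mu\ge0$, then
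$$
0=\partial_2^2f(e_1)=p(p-1)\int|\omega_1|^{p-2}\omega_2^2\,d\mu .
$$
So $\mu$ would be carried by the axes and $f(\xi)=|\xi_1|^p+|\xi_2|^p$, which is false.

\emph{The case $p<2$, $n\ge3$.} Let $\nu=e_1+e_2+e_3$, and let $g$ be the density of a profile independent of $y$. Let $\A(y,\xi)=r^{p-1}|\nu|^{-p}|\xi|^p$ if the fractional part of $\nu\cdot y$ is less than $r$, and $\A(y,\xi)=g(\xi)$ otherwise. By uniqueness and translation invariance the corrector is a function of $\nu\cdot y$, so
$$
\A^*(\xi)=\min_{t\in\R}\Big\{(1-r)\,g\Big(\xi-\frac t{1-r}\nu\Big)+|\nu|^{-p}|r\xi+t\nu|^p\Big\}.
$$
Let $r\to0$, then let $g$ tend to $\sum_i|\xi_i|^p$, and restrict to $\R^3$. The limit is $h(0,\xi_1,\xi_2,\xi_3)$, where
$$
h(z)=\min_{t\in\R}\sum_{i=0}^3|z_i-t|^p,\qquad z=(z_0,\dots,z_3)\in\R^4 .
$$
Since $h(z)$ depends only on the differences $z_i-z_0$, it suffices to show that $h\notin\Zp(\R^4)$.

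Suppose that $h$ is represented by $\mu\ge0$, and let $z=(0,0,1,-1)$. For every $\eta\in\R^4$,
$$
h(z+\tau\eta)=2+p\tau(\eta_2-\eta_3)+2^{1-p}|\tau|^p|\eta_0-\eta_1|^p+O(\tau^2)\qquad\text{as }\tau\to0 .
$$
The lower bound follows from $|1+x|^p\ge1+px$, and the upper bound from the choice $t=\tau(\eta_0+\eta_1)/2$. We also have $0\le|x+x'|^p+|x-x'|^p-2|x|^p\le2|x'|^p$. As $p<2$, dominated convergence gives
$$
\int_{\{\omega\cdot z=0\}}|\eta\cdot\omega|^p\,d\mu=\lim_{\tau\to0}\frac{h(z+\tau\eta)+h(z-\tau\eta)-2h(z)}{2|\tau|^p}=2^{1-p}|\eta_0-\eta_1|^p .
$$
This vanishes whenever $\eta_0=\eta_1$. Hence the part of $\mu$ on $\{\omega\cdot z=0\}$ is carried by the two unit vectors parallel to $(1,-1,0,0)$. The same argument applies to each of the six pairs of indices, and the corresponding atoms are distinct. Therefore $h(\eta)\ge2^{1-p}\sum_{i<j}|\eta_i-\eta_j|^p$. For $\eta=(1,1,-1,-1)$ this reads $4\ge8$, a contradiction.
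\end{proof}

\section{The ellipticity of the limit}\label{sec.elip}

\subsection{Setting and statements}
We set
$$
\beta=\max\Big\{2,\frac p2\Big\},\qquad\alpha=\begin{cases}2&\text{if }p\ge2,\\ \min\{2,\frac p{2-p}\}&\text{if }p<2,\ n=2,\\ p&\text{if }p<2,\ n\ge3.\end{cases}
$$
Note that $V_\gamma$ decreases as $\gamma$ increases.

\begin{thm}\label{teo.elip}
Let $f$ be admissible with constant $\Lambda$. There is $C=C(n,p,\Lambda)$ such that
\begin{equation}\label{main}
C^{-1}V_\beta(\xi,\eta)\le f^*[\xi;\eta]\le C\,V_\alpha(\xi,\eta)\qquad\text{for all }\xi,\eta\in\R^n .
\end{equation}
\end{thm}

An exponent equal to $2$ cannot be improved even for $f=|\xi|^p$. The next theorem shows that the other values are optimal too.

\begin{thm}\label{teo.contra}
In each of the following cases there are a coefficient $b$, taking at most two values, and constants $c,C>0$ such that the stated inequality holds for $|t|\le1$.
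\begin{enumerate}
\item[(i)] If $n\ge2$, $p>4$ and $2<\gamma<\frac p2$: $\quad f_b^*[e_1;te_2]\le C|t|^\gamma$.
\item[(ii)] If $n=2$, $p<\frac43$ and $\frac p{2-p}<\gamma<2$: $\quad f_b^*[e_2;te_1]\ge c|t|^\gamma$.
\item[(iii)] If $n\ge3$ and $p<\gamma<2$: $\quad f_b^*[e_1;te_3]\ge c|t|^\gamma$.
\end{enumerate}
\end{thm}

\begin{cor}[The joint limit]\label{cor.theta}
Let $\theta\in[0,1]$. The density $\A_\theta$ is of $p$-Laplace type for every profile if and only if one of the following holds:
$$
\theta=0;\qquad\quad0<\theta<1\ \text{ and }\ \alpha=2;\qquad\quad\theta=1\ \text{ and }\ \alpha=\beta=2 .
$$
In these cases, if $\Omega$ is bounded and open and $g\in L^\infty(\Omega)$, the minimizer of $\int_\Omega(\A_\theta(\nabla u)-gu)$ in $W^{1,p}_0(\Omega)$ belongs to $C^{1,\gamma}_{\rm loc}(\Omega)$ for some $\gamma>0$.
\end{cor}

\begin{cor}[Non periodic media]\label{cor.noper}
Let $\Omega$ be bounded and open. Let $f_k(x,\xi)$ be measurable in $x\in\Omega$, with $f_k(x,\cdot)\in\mathcal S(\Lambda)$. Assume that $\int_Uf_k(x,\nabla u)$ $\Gamma$-converges in $L^p(U)$ to $\int_Uf(x,\nabla u)$ for every open $U\subset\Omega$, where $f(x,\cdot)$ is convex and $\Lambda^{-1}|\xi|^p\le f\le\Lambda|\xi|^p$. Then, for a.e.\ $x$, the function $f(x,\cdot)$ is $C^1$ and satisfies \eqref{main} in place of $f^*$.
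\end{cor}

The assumption of $\Gamma$-convergence always holds along a subsequence \cite[Chapter 20]{DalMaso}. It holds almost surely for the rescalings of a stationary ergodic integrand \cite{DMM}.

In the proof of Theorem \ref{teo.elip} we use Lemma \ref{lema.celda} and its notation, and $c,C$ depend only on $n,p,\Lambda$. The case $\xi=0$ is the $p$-growth of $f^*$. Replacing $f$ by $R^{-p}f(y,R\,\cdot)$, which is admissible with the same constant, we may assume $|\xi|=1$. Then $V_\gamma(\xi,\eta)$ is comparable to $|\eta|^\gamma$ for $|\eta|\le1$, and to $|\eta|^p$ for $|\eta|\ge1$.

\subsection{The lower bound}\label{sec.inf}

\begin{proof}[Proof of the first inequality in \eqref{main}]
Let $G\in\G(\eta)$ and $I=\int_QV_2(E,G)$. By \eqref{J} we must show that $I\ge c\,V_\beta(\xi,\eta)$.

If $p\le2$, H\"older's inequality gives $I\ge\|G\|_p^2(\|E\|_p+\|G\|_p)^{p-2}$. This expression increases with $\|G\|_p$, and $\|G\|_p\ge|\eta|$, $\|E\|_p\le C$. So $I\ge c\,V_2(\xi,\eta)$.

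Let $p>2$. Since $I\ge\int_Q|G|^p\ge|\eta|^p$, we may assume $|\eta|\le1$, and also $I\le1$.

\emph{Step 1: the direction of the flux.} By \eqref{divrot}, \eqref{cotas} and the Cauchy--Schwarz inequality,
\begin{equation}\label{flujo}
|\bar\sigma\cdot\eta|\le C\int_Q|E|^{p-1}|G|\le C\Big(\int_Q|E|^{p-2}|G|^2\Big)^{1/2}\Big(\int_Q|E|^p\Big)^{1/2}\le CI^{1/2}.
\end{equation}

\emph{Step 2: the transversal directions.} Both $E$ and $G$ are periodic gradients in $L^2$, so
$$
\int_Q(E_iG_j-E_jG_i)=\xi_i\eta_j-\xi_j\eta_i\qquad\text{for all }i,j .
$$
Let $\eta'=\eta-(\eta\cdot\xi)\xi$. Since $|\xi|=1$, this identity gives $|\eta'|\le C\int_Q|E||G|$. If $p\le4$, then $0\le4-p\le p$ and
$$
\int_Q|E||G|\le\Big(\int_Q|E|^{p-2}|G|^2\Big)^{1/2}\Big(\int_Q|E|^{4-p}\Big)^{1/2}\le CI^{1/2}.
$$
If $p\ge4$, then $(|E||G|)^{p/2}=|E|^{p/2}|G|^{p/2-2}|G|^2\le V_2(E,G)$, and Jensen's inequality gives $\int_Q|E||G|\le I^{2/p}$. In both cases
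\begin{equation}\label{transv}
|\eta'|\le CI^{1/\beta}.
\end{equation}

\emph{Step 3: conclusion.} We have $(\eta\cdot\xi)(\bar\sigma\cdot\xi)=\bar\sigma\cdot\eta-\bar\sigma\cdot\eta'$. By \eqref{cotas}, \eqref{flujo} and \eqref{transv},
$$
|\eta|\le|\eta'|+|\eta\cdot\xi|\le C\big(|\eta'|+|\bar\sigma\cdot\eta|\big)\le CI^{1/\beta}.\qedhere
$$
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the second inequality in \eqref{main}]
By \eqref{J} and \eqref{facil}, only the case $n=2$, $p<2$, $|\eta|\le1$ remains. The field $\sigma^\perp$ is a periodic gradient in $L^{p'}(Q)\subset L^p(Q)$. By \eqref{cotas}, $\det(\xi,\bar\sigma^\perp)=\bar\sigma\cdot\xi\ge c$ and $|\bar\sigma|\le C$. So $\eta=t_1\xi+t_2\bar\sigma^\perp$ with $|t_1|+|t_2|\le C|\eta|$. The field $G=t_1E+t_2\sigma^\perp$ belongs to $\G(\eta)$, and
$$
|G|\le C|\eta|\big(|E|+|E|^{p-1}\big).
$$
In particular $G=0$ where $E=0$. Where $E\ne0$, since $p\le\alpha\le2$,
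$$
V_2(E,G)\le V_\alpha(E,G)\le|E|^{p-\alpha}|G|^\alpha\le C|\eta|^\alpha\big(|E|^p+|E|^{p-\alpha(2-p)}\big).
$$
By the choice of $\alpha$, the last exponent lies in $[0,p]$. Hence $J(\xi,\eta)\le C|\eta|^\alpha$.
\end{proof}

\subsection{Two-phase materials with a prescribed field}
In this subsection $n=2$. To a map $\Phi=(u,v)$ we attach its \emph{state}
$$
(E,\sigma)=\big(\nabla u,\,-(\nabla v)^\perp\big),
$$
and we identify $\nabla\Phi$ with it. The field $\sigma$ is divergence free, $E\cdot\sigma=\det\nabla\Phi$, and the identity map has state $(e_1,e_1)$. Two states differ by a matrix of rank at most one exactly when, for some unit vector $\nu$, the difference of the fields $E$ is parallel to $\nu$ and the difference of the fields $\sigma$ is orthogonal to $\nu$. We write
$$
P=\{(E,\sigma)\colon E\cdot\sigma>0\},\qquad t\diamond(E,\sigma)=(tE,t^{p-1}\sigma)\quad\text{for }t>0 .
$$
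The next lemma replaces any map with states in $P$ by an exact solution for an isotropic material, keeping control of the size of the field.

\begin{lema}\label{lema.iso}
Let $\K\subset P$ be compact. There is $L>1$ with the following property. Let $\Phi\colon\R^2\to\R^2$ be Lipschitz, with $\Phi(y)-y$ periodic. Let $O_j$ be countably many disjoint open sets covering almost all of $Q$. Assume that in $O_j$ the map $\Phi$ is $C^1$ and its state belongs to $t_j\diamond\K$, where $0<t_j\le1$. Then there is a coefficient $b$ with values in $\{1/L,L\}$ such that $\nabla f_b^*(e_1)=e_1$ and the minimizing field $E$ of $f_b$ at $e_1$ satisfies
$$
|E|\le Lt_j\qquad\text{a.e.\ in }O_j,\text{ for every }j .
$$
\end{lema}

\begin{proof}
For $M>1$ consider the compact sets of isotropic states
\begin{align*}
I_M&=\{(E,b|E|^{p-2}E)\colon M^{-1}\le|E|\le M,\ M^{-1}\le b\le M\},\\
K_M&=\{(E,b|E|^{p-2}E)\colon M^{-1}\le|E|\le M,\ b\in\{M^{-1},M\}\}.
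\end{align*}
Each point of $I_M$ splits into two points of $K_M$ with the same $E$.

\emph{Step 1: splitting into isotropic states.} Let $Z=(E,\sigma)\in P$. Choose an orthonormal basis $\tau,\nu$ such that $\tau+\nu$ bisects the angle between $E$ and $\sigma$. This angle is acute, so after exchanging $\tau$ and $\nu$ if necessary,
$$
E=|E|(\sin\psi\,\tau+\cos\psi\,\nu),\qquad\sigma=|\sigma|(\cos\psi\,\tau+\sin\psi\,\nu),\qquad0<\psi\le\tfrac\pi4 .
$$
Let $\rho=(1-\tan^2\psi)^{1/2}\in[0,1)$ and define $Z_\pm=(E_\pm,\sigma_\pm)$ by
$$
E_\pm=|E|\big(\sin\psi\,\tau+(1\pm\rho)\cos\psi\,\nu\big),\qquad\sigma_\pm=|\sigma|\big((1\mp\rho)\cos\psi\,\tau+\sin\psi\,\nu\big).
$$
Then $Z=\frac12(Z_++Z_-)$ is a splitting. Since $(1-\rho^2)\cos^2\psi=\sin^2\psi$, the vector $\sigma_\pm$ is a positive multiple of $E_\pm$. When $Z$ ranges over a compact subset of $P$, the angle $\psi$ stays away from $0$, so $Z_\pm\in I_M$ for a fixed $M$. Finally $|Z_\pm-Z|\le\rho|Z|$, and $\rho\to0$ as the angle between $E$ and $\sigma$ tends to $0$.

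\emph{Step 2: the sets $U_i$.} Let $U_1$ be an open neighborhood of $\K$ with compact closure in $P$. Choose $M$ such that $Z_\pm\in I_M$ for all $Z\in U_1$. Put $L=2M$ and $M_i=L-M/i$. For $i\ge2$ let $U_i$ be the open $\epsilon_i$-neighborhood of $K_{M_i}$. Since $M_i<M_{i+1}$, Step 1 allows us to choose $\epsilon_i<1/i$ so small that $U_i\subset P$ and $Z_\pm\in I_{M_{i+1}}$ for all $Z\in U_i$. Then, for every $i\ge1$, each point of $U_i$ is the barycenter of a laminate supported in $K_{M_{i+1}}\subset U_{i+1}$. So the assumptions of Theorem \ref{teo.MS}(2) hold with $K=K_L$.

\emph{Step 3: conclusion.} Apply that theorem in $O_j$ to the map $(u/t_j,v/t_j^{p-1})$, and scale back. We obtain $\varphi_j\in\Lip_0(O_j)$ such that the state of $\Phi+\varphi_j$ lies in $t_j\diamond K_L$ a.e.\ in $O_j$. The $\varphi_j$ are uniformly Lipschitz because $t_j\le1$. Hence $\varphi=\sum_j\varphi_j$ belongs to $\Lip_0(Q)$, and we extend it periodically.

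The state $(E,\sigma)$ of $\Phi+\varphi$ has mean $(e_1,e_1)$. It satisfies $\sigma=b|E|^{p-2}E$ with $b\in\{1/L,L\}$, and $|E|\le Lt_j$ in $O_j$. Since $\sigma$ is divergence free, Lemma \ref{lema.celda} shows that $E$ is the minimizing field and that $\nabla f_b^*(e_1)=e_1$.
\end{proof}

\subsection{The staircase laminate}
We now add a third component $w$ to the map $(u,v)$. A $3\times2$ matrix becomes a triple $(E,\sigma,G)$, with $G=\nabla w$. In a splitting with normal $\nu$, the jumps of $E$ and $G$ are parallel to $\nu$ and the jump of $\sigma$ is orthogonal to $\nu$. Let $\lambda=2^{-1/2}$.

\begin{lema}\label{lema.escalera}
Let $0<\mu<1$. There is a compact set $\K\subset P$ such that, for every $k\ge1$, there is a laminate with barycenter $(e_1,e_1,e_2)$ each of whose atoms is of one of two kinds:
\begin{itemize}
\item \emph{active:} $(E,\sigma)\in\lambda^k\diamond\operatorname{int}\K$ and $|G|=(\lambda\mu)^{-k}$;
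\item \emph{passive:} $(E,\sigma)\in\lambda^j\diamond\operatorname{int}\K$ for some $0\le j<k$, and $G=0$.
\end{itemize}
\end{lema}

\begin{proof}
Let $R_\pm$ be the rotation by $\pm\frac\pi4$, and
$$
\tau_\pm=R_\pm e_1=\lambda(e_1\pm e_2),\qquad\nu_\pm=R_\pm e_2=\lambda(e_2\mp e_1),\qquad\text{so that}\quad e_1=\lambda(\tau_\pm\mp\nu_\pm).
$$
First we split with normal $e_1$, which produces the zigzag:
$$
(e_1,e_1,e_2)=\tfrac12Z_++\tfrac12Z_-,\qquad Z_\pm=(e_1,\ e_1\pm e_2,\ e_2\mp e_1)=\big(\lambda\tau_\pm\mp\lambda\nu_\pm,\ \lambda^{-1}\tau_\pm,\ \lambda^{-1}\nu_\pm\big).
$$
Next we split $Z_\pm=\mu A_\pm+(1-\mu)B_\pm$ with normal $\nu_\pm$, where
$$
A_\pm=\Big(\lambda\tau_\pm,\ \lambda^{p-1}\tau_\pm,\ \frac{\nu_\pm}{\lambda\mu}\Big),\qquad B_\pm=\Big(\lambda\tau_\pm\mp\frac\lambda{1-\mu}\nu_\pm,\ \frac{\lambda^{-1}-\mu\lambda^{p-1}}{1-\mu}\tau_\pm,\ 0\Big).
$$
Since $\lambda^{-1}>\mu\lambda^{p-1}$, the first two components of $B_\pm$ form a state in $P$. Let $\K\subset P$ be compact and invariant under simultaneous rotations of $E$ and $\sigma$, with these two states and $(e_1,e_1)$ in its interior.

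The linear maps
$$
T_\pm(E,\sigma,G)=\big(\lambda R_\pm E,\ \lambda^{p-1}R_\pm\sigma,\ (\lambda\mu)^{-1}R_\pm G\big)
$$
send splittings to splittings, and $A_\pm=T_\pm(e_1,e_1,e_2)$. So the two steps can be repeated at $A_\pm$. After $k$ rounds, the atoms are the images of $(e_1,e_1,e_2)$ under products of $k$ maps $T_\pm$, which are active, and the images of $B_\pm$ under products of $j<k$ such maps, which are passive.
\end{proof}

\subsection{Proofs of Theorem \ref{teo.contra} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{teo.contra}]
(i) By Remark \ref{rem.cil} we may take $n=2$. Since $2\gamma<p$, we can fix $\mu\in(\frac12,1)$ with
\begin{equation}\label{mu}
\lambda^p\le(\lambda\mu)^{2\gamma}.
\end{equation}
Let $\K$ be given by Lemma \ref{lema.escalera}. Divide $Q$ into the strips $S_k=(0,1)\times(\mu^k,\mu^{k-1})$, $k\ge1$, of height $\delta_k=(1-\mu)\mu^{k-1}$.

\emph{Step 1: the material.} Apply Theorem \ref{teo.MS}(1) in $S_k$ to the $k$-th laminate. We get a piecewise affine map $(u,v,w_k)$, equal to $(y_1,y_2,y_2)$ on $\partial S_k$, whose gradient on each piece is within $\epsilon_k$ of an atom. We call the piece active or passive according to this atom. We take $\epsilon_k\le\lambda^{pk}$ so small that the state of $(u,v)$ lies in $\lambda^k\diamond\K$ on the active pieces, and in some $\lambda^j\diamond\K$ with $0\le j<k$ on each passive piece.

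These states are bounded uniformly in $k$. So the maps $(u,v)$ join into a Lipschitz map $\Phi$ that is the identity on $\partial Q$, and we extend $\Phi(y)-y$ periodically. Lemma \ref{lema.iso} gives a two-valued coefficient $b$ with
\begin{equation}\label{flujo1}
\nabla f_b^*(e_1)=e_1 ,
\end{equation}
whose minimizing field satisfies $|E|\le L$ in $Q$ and $|E|\le L\lambda^k$ on the active pieces of $S_k$.

\emph{Step 2: the test fields.} Let $W_k$ be equal to $(w_k-\mu^k)/\delta_k$ in $S_k$, to $0$ below $S_k$ and to $1$ above it. Then $W_k-y_2$ extends to a periodic Lipschitz function, so $G_k=\nabla W_k\in\G(e_2)$. Put
$$
t_k=\delta_k(\lambda^2\mu)^k=\frac{1-\mu}\mu\,(\lambda\mu)^{2k}.
$$
On the active pieces of $S_k$ we have $t_k|G_k|\le2\lambda^k$ and $|E|\le L\lambda^k$. On the passive ones, $t_k|G_k|\le\epsilon_k\le\lambda^{pk}$ and $|E|\le L$. Outside $S_k$, $G_k=0$. In all cases $V_2(E,\pm t_kG_k)\le C\lambda^{pk}$, with $C$ independent of $k$. By \eqref{J} and \eqref{mu},
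$$
f_b^*[e_1;\pm t_ke_2]\le C\lambda^{pk}\le Ct_k^\gamma .
$$
The function $t\mapsto f_b^*[e_1;\pm te_2]$ is nondecreasing for $t\ge0$, and the $t_k$ decrease geometrically. So the estimate holds for all $|t|\le1$, with a larger constant.

(ii) The assumptions mean that $p'>4$ and that the conjugate exponent $\gamma'$ satisfies $2<\gamma'<\frac{p'}2$. Let $b_0$ be given by (i) for the exponents $p'$ and $\gamma'$, and let $g=f_{b_0,p'}^*$. By \eqref{flujo1}, $\nabla g(e_1)=e_1$ and $g^c(e_1)=1-g(e_1)$. By Lemma \ref{lema.keller}, $g^c(\zeta)=f_{b,p}^*(\zeta^\perp)$ with $b=b_0^{1-p}$. In particular $g^c$ is differentiable, and $\nabla g^c(e_1)=e_1$. For $|r|\le1$,
$$
g^c(e_1+te_2)\ge(e_1+te_2)\cdot(e_1+re_2)-g(e_1+re_2)\ge g^c(e_1)+tr-C|r|^{\gamma'}.
$$
Choosing $r=c_0|t|^{\gamma-1}\operatorname{sign}t$ with $c_0$ small gives $g^c[e_1;te_2]\ge c|t|^\gamma$. Since $e_1^\perp=e_2$ and $e_2^\perp=-e_1$, this is the assertion.

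(iii) We start in the plane, from a radial map as in Meyers' example \cite{Meyers}. Let $\kappa=2/(\gamma-p)$, let $y_0$ be the center of the unit square, and write $x=y-y_0$ and $R=4|x|$. Define $\Phi$ in the square by
$$
\Phi(y)=y_0+\big(R^\kappa x_1,\ R^{\kappa(p-1)}x_2\big)\quad\text{if }R<1,\qquad\Phi(y)=y\quad\text{otherwise},
$$
and extend $\Phi(y)-y$ periodically. This map is Lipschitz, and for $0<R<1$
$$
\det\nabla\Phi=R^{\kappa p}\Big(1+\kappa\frac{x_1^2}{|x|^2}+\kappa(p-1)\frac{x_2^2}{|x|^2}\Big)\ge R^{\kappa p}.
$$
So $(e_1,e_1)$ and the states of $\Phi$ on $\{\frac12<R<1\}$ lie in a compact set $\K\subset P$. By homogeneity, the states on $\{2^{-j-1}<R<2^{-j}\}$ lie in $2^{-j\kappa}\diamond\K$. Lemma \ref{lema.iso} gives a two-valued coefficient $b(y_1,y_2)$ whose minimizing field at $e_1$ satisfies $|E|\le C|x|^\kappa$. By Remark \ref{rem.cil}, $E$ is also the minimizing field in $\R^n$.

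Let $G\in\G(te_3)$. For a.e.\ $(y_1,y_2)$, the mean of $G_3$ in the other variables is $t$. For each $e\ge0$ the function $r\mapsto(e+r)^{p-2}r^2$ is increasing on $[0,\infty)$. It is also convex, since its second derivative is $(e+r)^{p-4}\big(p(p-1)r^2+4(p-1)er+2e^2\big)$. By Jensen's inequality, for $0<|t|\le1$,
$$
\int_QV_2(E,G)\ge\int_{(0,1)^2}(|E|+|t|)^{p-2}t^2\ge2^{p-2}|t|^p\,\big|\{y\in(0,1)^2\colon|E|\le|t|\}\big|\ge c|t|^{p+2/\kappa}.
$$
Since $p+2/\kappa=\gamma$, the result follows from \eqref{J}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.theta}]
We have $\A_\theta[\xi;\eta]=\theta\A^*[\xi;\eta]+(1-\theta)\bar\A[\xi;\eta]$. Both terms are nonnegative, and $\bar\A$ is of $p$-Laplace type. By Theorems \ref{teo.elip} and \ref{teo.contra}, the upper bound in \eqref{S} holds for all profiles if and only if $\theta=0$ or $\alpha=2$. Likewise, the lower bound holds for all profiles if and only if $\theta<1$ or $\beta=2$. This proves the first assertion.

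Suppose $\A_\theta\in\mathcal S(\Lambda)$. Averaging over rotations against a smooth approximate identity gives $p$-homogeneous densities $f_j\in\mathcal S(\Lambda)$, smooth away from $0$, with $f_j/\A_\theta\to1$ uniformly. Their Hessians are comparable to $|\xi|^{p-2}I$, uniformly in $j$. By \cite{DiB,Tol} the corresponding minimizers are bounded in $C^{1,\gamma}_{\rm loc}(\Omega)$, and they converge in $L^p(\Omega)$ to the minimizer for $\A_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.noper}]
The estimate \eqref{main} passes to pointwise limits $g_j\to g$ of convex functions. Indeed, a subsequence of $\nabla g_j(\xi)$ converges to some $\zeta$. Then $g(\xi+\eta)-g(\xi)-\zeta\cdot\eta$ satisfies both bounds, so $g$ is differentiable at $\xi$ with gradient $\zeta$.

Let $Q_r\subset\Omega$ be the cube of center $x$ and side $r$. Let $g_{k,r}(\xi)$ be the infimum of $r^{-n}\int_{Q_r}f_k(y,\xi+\nabla v)\,dy$ among $Q_r$-periodic functions $v$, and define $g_r$ in the same way from $f$. Recovery sequences can be chosen with the boundary values of their limit \cite[Theorem 21.1]{DalMaso}. Together with the uniform coercivity, this gives $g_{k,r}\to g_r$ pointwise. By Theorem \ref{teo.elip} and scaling, $g_{k,r}$ satisfies \eqref{main}, and hence so does $g_r$.

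Testing with $v=0$ and using Fenchel's inequality, we get for all $\xi,\zeta\in\R^n$
$$
\zeta\cdot\xi-r^{-n}\int_{Q_r}f^c(y,\zeta)\,dy\le g_r(\xi)\le r^{-n}\int_{Q_r}f(y,\xi)\,dy .
$$
Let $x$ be a Lebesgue point of $f(\cdot,\xi)$ and of $f^c(\cdot,\zeta)$ for all rational $\xi$ and $\zeta$. Letting $r\to0$ and taking the supremum in $\zeta$ gives $g_r(\xi)\to f(x,\xi)$ for rational $\xi$, and then for all $\xi$ by convexity. So $f(x,\cdot)$ satisfies \eqref{main}.
\end{proof}

\begin{rem}[Monotone operators]\label{rem.mono}
The threshold $p=4$ does not depend on the existence of a potential, or on the degeneracy at $\xi=0$. Let $p\ge2$ and $\kappa\ge0$. Let $\mathbf a(y,\xi)$ be periodic and measurable in $y$ and continuous in $\xi$, with $|\mathbf a(y,\xi)|\le\Lambda(\kappa+|\xi|)^{p-2}|\xi|$ and
\begin{equation}\label{mono}
\big(\mathbf a(y,\xi+\eta)-\mathbf a(y,\xi)\big)\cdot\eta\ge\Lambda^{-1}(\kappa+|\xi|+|\eta|)^{p-2}|\eta|^2 .
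\end{equation}
The homogenized operator is $\mathbf a^*(\xi)=\bar\sigma$, where $\sigma=\mathbf a(y,E)$ is divergence free and $E\in\G(\xi)$. If $E+G$ is the field corresponding to $\xi+\eta$, then
$$
\big(\mathbf a^*(\xi+\eta)-\mathbf a^*(\xi)\big)\cdot\eta\ge\Lambda^{-1}I,\qquad I=\int_Q(\kappa+|E|+|G|)^{p-2}|G|^2 .
$$
If $|\xi|\le\kappa+|\eta|$, Jensen's inequality gives $I\ge c(\kappa+|\xi|+|\eta|)^{p-2}|\eta|^2$. Otherwise we rescale so that $|\xi|=1\ge\kappa+|\eta|$. The identity $\int_Q\sigma\cdot E=\bar\sigma\cdot\xi$ then gives $\int_Q|E|^p\le C$, $|\bar\sigma|\le C$ and $\bar\sigma\cdot\xi\ge c$. The three steps of Section \ref{sec.inf} apply, with $\kappa+|E|$ in place of $|E|$ in \eqref{flujo}. Hence, for $2\le p\le4$, the operator $\mathbf a^*$ satisfies \eqref{mono} with a constant depending only on $n,p,\Lambda$.

For $p>4$, let $b$ be as in Theorem \ref{teo.contra}(i) and $\mathbf a(y,\xi)=b(y)(1+|\xi|^{p-2})\xi$. The potential $W^*$ of $\mathbf a^*$ satisfies $R^{-p}W^*(R\xi)\to f_b^*(\xi)$ as $R\to\infty$. If $\mathbf a^*$ satisfied \eqref{mono} with some constant, we would have $W^*[\xi;\eta]\ge c\,V_2(\xi,\eta)$. The same bound would then hold for $f_b^*$, contrary to Theorem \ref{teo.contra}(i).
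\end{rem}

\section{Further comments}\label{sec.com}

\begin{itemize}
\item \emph{Smooth coefficients.} Let $b$ be one of the coefficients in Theorem \ref{teo.contra}, and let $b_j$ be its mollifications. Then $f_{b_j}^*\to f_b^*$: test with $E$ for the upper bound, and use Fenchel's inequality with $\sigma$ for the lower bound. So the exponents in \eqref{main} cannot be improved for smooth coefficients either, as long as the constants depend only on the contrast.
\item \emph{The contrast.} In our examples the ratio between the two phases grows as $\gamma$ approaches the critical exponent. We have not determined the best exponents for a given contrast. Similarly, Theorem \ref{teo.plano} describes the closure over all contrasts, and it does not assert that the effective measure has a bounded density.
\item \emph{Non periodic kernels.} Corollary \ref{cor.noper} concerns local energies. Our statements on the fractional energies \eqref{intro.E} go through the periodic result of \cite{FBS}, and we make no claim for arbitrary sequences of kernels.
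\end{itemize}

\begin{thebibliography}{99}

\bibitem{AI} N. Ansini and O. Iosifescu, \emph{Approximation of anisotropic perimeter functionals by homogenization}, Boll. Unione Mat. Ital. (9) 3 (2010).

\bibitem{AFS} K. Astala, D. Faraco and L. Sz\'ekelyhidi Jr., \emph{Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1--50.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{BBD} A. Braides, G. C. Brusca and D. Donati, \emph{Another look at elliptic homogenization}, Milan J. Math. 92 (2024).

\bibitem{BBF} A. Braides, G. Buttazzo and I. Fragal\`a, \emph{Riemannian approximation of Finsler metrics}, Asymptot. Anal. 31 (2002), 177--187.

\bibitem{BMS} A. Braides, S. Mannella and A. J. A. Schiavoni Piazza, \emph{Homogenization and averaging in the Bourgain--Brezis--Mironescu limit}, arXiv:2609.21933.

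\bibitem{CDD} V. Chiad\`o Piat, G. Dal Maso and A. Defranceschi, \emph{G-convergence of monotone operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 123--160.

\bibitem{CG} N. Clozeau and A. Gloria, \emph{Quantitative nonlinear homogenization: control of oscillations}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{DalMaso} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{DMM} G. Dal Maso and L. Modica, \emph{Nonlinear stochastic homogenization and ergodic theory}, J. Reine Angew. Math. 368 (1986), 28--42.

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{Faraco} D. Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.

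\bibitem{FBS} J. Fern\'andez Bonder and A. Salort, \emph{Localization and homogenization of anisotropic fractional energies}, arXiv:2611.31416.

\bibitem{FM} N. Fusco and G. Moscariello, \emph{On the homogenization of quasilinear divergence structure operators}, Ann. Mat. Pura Appl. (4) 146 (1987), 1--13.

\bibitem{Herz} C. S. Herz, \emph{A class of negative-definite functions}, Proc. Amer. Math. Soc. 14 (1963), 670--676.

\bibitem{KS} L. Koch and M. Sch\"affner, \emph{Regularity for monotone operators and applications to homogenization of $p$-Laplace type equations}, preprint, 2025.

\bibitem{Kol} A. Koldobsky, \emph{Fourier Analysis in Convex Geometry}, American Mathematical Society, 2005.

\bibitem{LK} O. Levy and R. V. Kohn, \emph{Duality relations for non-Ohmic composites, with applications to behavior near percolation}, J. Stat. Phys. 90 (1998), 159--189.

\bibitem{Lind} J. Lindenstrauss, \emph{On the extension of operators with a finite-dimensional range}, Illinois J. Math. 8 (1964), 488--499.

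\bibitem{MaS} A. Marino and S. Spagnolo, \emph{Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$}, Ann. Scuola Norm. Sup. Pisa (3) 23 (1969), 657--673.

\bibitem{Meyers} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2) 157 (2003), 715--742.

\bibitem{Tartar} L. Tartar, \emph{Estimations fines des coefficients homog\'en\'eis\'es}, in Ennio De Giorgi Colloquium, Res. Notes in Math. 125, Pitman, 1985, 168--187.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\end{thebibliography}

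\end{document}
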